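# A short proof that Hart–Sharir sequences do not occur in the zone of a circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nivasch proved that some Hart–Sharir sequence $S_7(m)$ cannot occur in the sequence of edges of the zone of a circle in a line arrangement. His proof builds an impossible configuration of 173 chords and then locates it inside the Hart–Sharir construction. We give a short, self-contained proof that needs no such configuration: one lemma is applied to both factors of the recursion that defines the sequences. This excludes $S_k(m)$ for all $k,m\ge5$. One more lemma excludes $S_4(9)$, confirming Nivasch's suspicion that the construction already fails at $k=4$.

## 1. Introduction

### The zone sequence

Consider finitely many chords of the parabola $y=x^2$, with distinct endpoints and a connected intersection graph. They cut the region above the parabola into convex cells. Their endpoints cut the parabola into arcs, and by connectedness each bounded arc borders a cell of its own.

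Take the bounded arcs from left to right. For each arc, walk along the straight edges of its cell from the left end of the arc to the right end, and record the chords that bound the cell from above. The resulting sequence $S$ is the *lower inner-zone sequence* of [3]. A sequence *occurs* in $S$ if, after an injective renaming of its symbols, it is a subsequence of $S$.

For a circle, read the arcs counterclockwise from a base point that is not an endpoint, and record the chords that separate the cell from the base point. The projective map
$$(x,y)\mapsto\Bigl(\frac{x}{1-y},\frac{1+y}{1-y}\Bigr)$$
takes the unit circle with base point $(0,1)$ to the parabola and preserves $S$. So we work only with the parabola.

### Previous results

Edelsbrunner, Guibas, Pach, Pollack, Seidel and Sharir [1] proved that the zone of a convex curve in an arrangement of $n$ lines has complexity $O(n\alpha(n))$. The only part not known to be linear is the length of $S$, which is bounded using the fact that $S$ avoids $ababa$. Hart and Sharir [2] constructed $ababa$-free sequences $S_k(m)$ of superlinear length, which we define in Section 3. Wiernik and Sharir [4] realized them in lower envelopes of unrestricted segments.

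For chords of a circle, the best result I know of is the main theorem of Nivasch [3, Theorem 5.11]: *there is an $m$ such that $S_7(m)$ never occurs in $S$.* I know of no other proof of it. Nivasch reports that he could realize all $S_k(m)$ with $k\le3$ but that $k=4$ seems impossible, and he asks for an obstruction there.

### What is new

**Theorem 1.** *If $k\ge5$ and $m\ge5$, then $S_k(m)$ does not occur in $S$.*

The case $k=7$, $m=5$ gives Nivasch's theorem. The complete proof is in Sections 2–4. Section 5 adds the following strengthening.

**Theorem 2.** *If $m\ge9$, then $S_4(m)$ does not occur in $S$. Nor does $S_k(m)$ if $k\ge5$ and $m\ge2$.*

Several ideas come from [3]: the use of N-shaped subsequences, the three-chord inequalities (2) below, and a descent that finds chords of rapidly growing lengths, whose left endpoints are then too crowded. We prove everything we use.

The simplification rests on two observations.

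* The *letters* of $S$ can be given real positions that interlace with the endpoints of every N-shaped subsequence. So we never need to determine the order of all the endpoints.
* In these positions, every copy of $S_k(m)$ with $k\ge4$ and $m\ge3$ contains a copy of $S_k(m-2)$ that is shorter than its distance to the right end (Lemma 3). This self-similar statement supplies both the descent and the final contradiction.

As a result, we need none of the following parts of [3]: the 173-chord configuration, endpoint shuffling, the theory of clamped symbols (2.1–2.2 and 5.8–5.10), the structural containment lemma (5.7), and the successive embeddings into $S_2,\dots,S_7$ (5.12–5.16 and the final assembly).

## 2. Positions and fans

Let $l_a<r_a$ be the abscissas of the endpoints of a chord $a$, and put $I_a=(l_a,r_a)$. The line of $a$ has equation $y=x^2+h_a(x)$, where
$$h_a(x)=(x-l_a)(r_a-x).$$

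A *letter* is a single occurrence of a symbol. Each letter of $S$ comes from an edge of a cell. Join an interior point of that edge, by a *sight segment*, to an interior point of the cell's arc. On each arc, choose these feet distinct and in the order of the letters. Since cells are convex, the sight segments are then pairwise disjoint.

The *position* of a letter is the abscissa of its foot. Positions increase along $S$. A sight segment crosses no chord, which gives:

> $(*)$ If a letter $a$ has position $t$, then $t\in I_a$, and the interior of its edge lies below the line of every other chord $b$ with $t\in I_b$.

A *fan* is an N-shaped sequence
$$a_1a_2\cdots a_N\;a_{N-1}\cdots a_2\;a_1a_2\cdots a_N$$
on $N$ distinct symbols. For a fan in $S$ with $N\ge2$, let $x_1,\dots,x_N$ be the positions of its first $N$ letters and $y_1,\dots,y_N$ the positions of its last $N$ letters. We abbreviate $l_{a_i},r_{a_i},h_{a_i}$ to $l_i,r_i,h_i$.

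**Lemma 1.** *Every fan in $S$ with $N\ge2$ satisfies*
$$l_1<x_1<l_2<x_2<\dots<l_N<x_N<y_1<r_1<y_2<r_2<\dots<y_N<r_N.\tag{1}$$
*For a triple of indices $p<q<t$, let $g_1,\dots,g_5$ be the lengths of the five successive gaps between the points $l_p<l_q<l_t<r_p<r_q<r_t$. Then*
$$g_2g_4<\min(g_1g_3,\ g_3g_5,\ g_1g_5).\tag{2}$$

*Proof.* Consider two chords $a,b$. If $I_a$ and $I_b$ are disjoint, their letters do not interleave. If $I_b\subset I_a$, then by $(*)$ no letter $a$ lies between two letters $b$. So an alternation of length four requires crossing chords, say $l_a<l_b<r_a<r_b$.

The sight segments with feet between $l_b$ and $r_a$ lie in the region bounded by that arc, by $b$ on the left, and by $a$ on the right. They are disjoint, so those ending on $b$ come before those ending on $a$. Hence the letters $a,b$ of $S$ form the pattern
$$a\cdots a\mid b\cdots b\ a\cdots a\mid b\cdots b,$$
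where runs may be empty and the bars mark $l_b$ and $r_a$. Applying this to the alternation $a_ia_{i+1}a_ia_{i+1}$ gives $x_i<l_{i+1}<x_{i+1}$ and $y_i<r_i<y_{i+1}$. Together with $(*)$, this proves (1).

The middle letter $a_q$ of the fan has its position between $x_N$ and $y_1$, hence in $(l_t,r_p)$. By $(*)$, an interior point of its edge has an abscissa $z$ with
$$0<h_q(z)<\min\bigl(h_p(z),h_t(z)\bigr).$$
In particular $u=z-l_t$ and $v=r_p-z$ are positive, and $u+v=g_3$. The inequalities $h_q(z)<h_p(z)$ and $h_q(z)<h_t(z)$ rearrange to
$$(g_2+u)\,g_4<g_1v,\qquad (g_4+v)\,g_2<g_5u.$$
The first gives $g_2g_4<g_1g_3$, the second gives $g_2g_4<g_3g_5$, and their product gives $g_2g_4<g_1g_5$. ∎

No further geometry is needed.

## 3. The Hart–Sharir sequences

We use the same definition as [3]. The sequence $S_k(m)$ has some disjoint marked intervals of length $m$, called *blocks* and written in parentheses. Let $n_k(m)$ be the number of blocks.

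Suppose that $A$ has $N$ blocks and that every block of $B$ has length $N$. The *shuffle* $A\bullet B$ is obtained from $B$ by doing the following for each block $\Gamma=(a_1\cdots a_N)$:

1. Take a copy $A_\Gamma$ of $A$ on fresh symbols.
2. For each $i$, change its $i$th block $(\cdots c)$ into $(\cdots c\,a_i)\,c$.
3. Append one more $a_N$, and substitute the result for $\Gamma$.

We regard $B$ and the unmodified copies $A_\Gamma$ as subsequences of $A\bullet B$. The letter $a_i$ of $\Gamma$ is identified with the letter added to the $i$th block of $A_\Gamma$. Now define:

* $S_1(m)=(1\,2\cdots m)\,(m-1)\cdots2\,1\,2\cdots m$.
* For $k\ge2$, $S_k(1)$ is $S_{k-1}(2)$ with each block split into two blocks of length one.
* For $k,m\ge2$,
$$S_k(m)=A\bullet B,\quad\text{where } A=S_k(m-1),\quad N=n_k(m-1),\quad B=S_{k-1}(N).$$

For example, $S_2(1)=(1)(2)12$ and, after renaming, $S_2(2)=(12)1(34)313424$. Whenever we write $S_k(m)=A\bullet B$, the symbols $A,B,N$ have the meaning above.

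**Pieces.** Let $k\ge2$. The only *$m$-piece* of $S_k(m)$ is the whole sequence. For $j<m$, its *$j$-pieces* are the $j$-pieces of the copies $A_\Gamma$. Thus the $j$-pieces are copies of $S_k(j)$ that follow one another without interleaving.

A piece *occupies* a block if it contains the first letter of that block. Each $j$-piece occupies $n_k(j)$ consecutive blocks. Each block is occupied by exactly one $j$-piece for each $j$, and its first $j$ letters form a block of that piece.

Two facts follow by induction from $S_1(2)=(12)12$ and the last two rules. Here $k\ge2$.

* **(F1)** We have $n_k(m)\ge2^{k-1}$, since splitting doubles the number of blocks and shuffling multiplies the numbers of blocks. Hence for $j\ge2$, each $j$-piece contains at least $2^{k-2}$ of the $(j-1)$-pieces.
* **(F2)** Every symbol of a block appears again after that block, since both operations preserve this property. Hence a piece ends after every block that it occupies.

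For a block $\Gamma$ of $B$, we write
$$P_1\subset P_2\subset\dots\subset P_N=B$$
for the pieces of $B$ that occupy $\Gamma$, and call this the *chain* of $\Gamma$.

Whenever a sequence occurs in $S$, we fix one occurrence. For a subsequence $P$, let $s(P)$ and $e(P)$ be the positions of its first and last letters, and put $|P|=e(P)-s(P)$.

The next lemma says that the right endpoints of the chords of $\Gamma$ follow its chain, while their left endpoints follow the blocks of $A_\Gamma$.

**Lemma 2.** *Let $S_k(m)=A\bullet B$ occur in $S$, with $k\ge3$. Every block $\Gamma=(a_1\cdots a_N)$ of $B$ forms the first $N$ letters of a fan, and the following hold. (Inequalities involving an index outside $1,\dots,N$ are omitted.)*

*(a) $r_{j-1}<e(P_j)<r_{j+1}$.*

*(b) If a piece $Q$ of $A_\Gamma$ occupies exactly the blocks $p+1,\dots,q$ of $A_\Gamma$, then*
$$l_p<s(Q)<l_{p+2}\qquad\text{and}\qquad l_q<e(Q)<l_{q+2}.$$

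*Proof.* We build the fan along the chain, starting with the single letter $a_1$ in $P_1$. The shuffle that forms $P_j$ inserts $a_ja_{j-1}$ immediately after the block $(a_1\cdots a_{j-1})$ of $P_{j-1}$. The symbol $a_j$ appears again after its block in the second factor of that shuffle, so $P_j$ has another $a_j$ after the whole modified copy of $P_{j-1}$. These three letters extend the fan on $a_1,\dots,a_{j-1}$ to a fan on $a_1,\dots,a_j$. By construction,
$$e(P_{j-1})<y_j\le e(P_j)\qquad(2\le j\le N),$$
and (a) follows from (1).

The letter at position $x_i$ is the one added to the $i$th block of $A_\Gamma$. By (F2), applied to $Q$ and to the piece before it, $x_p<s(Q)<x_{p+1}$ and $x_q<e(Q)<x_{q+1}$. Now (b) follows from (1). ∎

## 4. Proof of Theorem 1

Call a subsequence $Q$ of $P$ *short in $P$* if
$$|Q|<e(P)-e(Q).$$
This remains true if $Q$ is made smaller or $P$ is made larger.

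**Lemma 3.** *Let $k\ge4$ and $m\ge3$. Every occurrence $P$ of $S_k(m)$ in $S$ has an $(m-2)$-piece that is short in $P$.*

*Proof.* Write $P=A\bullet B$. Let $\Gamma$ be the first block of $B$, and consider the triple $(1,4,N-1)$ in its fan. We show that the second and fourth gaps each contain an $(m-2)$-piece of $P$.

By (F1), $A_\Gamma$ has at least four $(m-2)$-pieces, each occupying at least eight blocks. By Lemma 2(b), the second of these pieces lies in the second gap $(l_4,l_{N-1})$.

By (F1), $P_3$ has at least two $2$-pieces, and $P_2$ is the first of them. Let $\Gamma'$ be a block of $B$ occupied by the second. Then $\Gamma'$, and hence $A_{\Gamma'}$, lies between $e(P_2)$ and $e(P_3)$. By Lemma 2(a), all $(m-2)$-pieces of $A_{\Gamma'}$ lie in the fourth gap $(r_1,r_4)$.

Since $g_2g_4<g_3g_5$, one of these two gaps is shorter than the gap that follows it. All five gaps lie to the left of $e(P)$, because $r_{N-1}<e(P_N)\le e(P)$. So an $(m-2)$-piece in that gap is short in $P$. ∎

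Applying Lemma 3 inside $A$ restricts every chain in $B$.

**Lemma 4.** *Let $S_k(m)=A\bullet B$ occur in $S$, with $k\ge4$ and $m\ge5$. The chain of every block $\Gamma$ of $B$ has members $P_i,P_j$ with $j-i=n_k(m-4)-4$ such that $P_i$ is not short in $P_j$.*

*Proof.* Let $R$ be the first $(m-2)$-piece of $A_\Gamma$. It occupies at most the first $N/4$ blocks. By Lemma 3, some $(m-4)$-piece $Q$ is short in $R$. Say $Q$ occupies blocks $p+1,\dots,q$, so that $q-p=n_k(m-4)\ge8$. Consider the triple $(p+2,q,N)$ in the fan of $\Gamma$. By Lemma 2(b),
$$s(Q)<l_{p+2}<l_q<e(Q)\le e(R)<l_N.$$
Therefore
$$g_1<|Q|<e(R)-e(Q)<g_2.\tag{3}$$
Since $g_2g_4<g_1g_3$, we get $g_4<g_3$.

Put $i=p+3$ and $j=q-1$. By (1) and Lemma 2(a),
$$s(P_i)\le x_1<l_N<r_{p+2}<e(P_i)\le e(P_j)<r_q.$$
Hence $e(P_j)-e(P_i)<g_4<g_3<|P_i|$. ∎

Applying Lemma 3 inside $B$ produces a chain that violates this restriction.

**Proof of Theorem 1.** Suppose that $S_k(m)=A\bullet B$ occurs in $S$, with $k,m\ge5$. Since $k-1\ge4$, Lemma 3 applies to $B$ and its pieces. Starting from $P_N=B$, choose a piece $P_{N-2}$ short in $P_N$, then $P_{N-4}$ short in $P_{N-2}$, and so on, down to a $1$-piece or a $2$-piece. Let $\Gamma$ be a block occupied by this last piece.

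In the chain of $\Gamma$, the piece $P_i$ is short in $P_j$ whenever $j-i\ge3$. This contradicts Lemma 4, because $n_k(m-4)-4\ge12$. ∎

## 5. The case $k=4$

This section is not needed for Nivasch's theorem. When $k=4$, the factor $B=S_3(N)$ is not covered by Lemma 3. However, the copies of $A$ force $B$ to have short pieces anyway. Put $d=n_4(4)$; by (F1), $d\ge8$.

**Lemma 5.** *Let $S_4(m)=A\bullet B$ occur in $S$, with $m\ge5$, so that $d$ divides $N$. Let $j<N$ be a positive multiple of $d$. Then every $(j+d)$-piece $P$ of $B$ has a $j$-piece that is short in $P$.*

*Proof.* Let $\Gamma$ be the first block of $B$ occupied by $P$, so $P=P_{j+d}$ in its chain. Blocks $j+1,\dots,j+d$ of $A_\Gamma$ are occupied by one $4$-piece. Let $R$ be the first $3$-piece of that $4$-piece. It occupies at most $d/4$ blocks, so $e(R)<l_{j+d-1}$ by Lemma 2(b).

By Lemma 3, some $1$-piece $Q$ is short in $R$. Say $Q$ occupies blocks $p+1,\dots,q$, where $p\ge j$ and $q\ge p+8$. The inequalities (3) hold for the triple $(p+2,q,j+d-1)$, for the same reason as before. Since $g_2g_4<g_1g_5$, we get $g_4<g_5$.

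By the choice of $\Gamma$, the piece $P_{p+3}$ is the first $(p+3)$-piece of $P_{p+4}$. By (F1) there is a second one. Let $U$ be a $j$-piece of it. Then $U$ lies between $e(P_{p+3})$ and $e(P_{p+4})$, so by Lemma 2(a) it lies in the fourth gap $(r_{p+2},r_q)$. Also $r_{j+d-1}<e(P)$. Hence
$$|U|<g_4<g_5<e(P)-e(U).\qquad∎$$

**Proof of Theorem 2.** Suppose that $S_4(m)=A\bullet B$ occurs in $S$, with $m\ge9$. By Lemma 5, choose pieces
$$B=P_N\supset P_{N-d}\supset\dots\supset P_d,$$
each short in the previous one. Let $\Gamma$ be a block occupied by $P_d$. In its chain, $P_i$ is short in $P_j$ whenever $j-i\ge2d$. This contradicts Lemma 4, because (F1) gives
$$n_4(m-4)-4\ge4d-4\ge2d.$$

Finally, if $k\ge5$ and $m\ge2$, then $S_k(m)$ contains $S_{k-1}(N)$ with $N\ge16$. Repeating this, it contains some $S_4(N')$ with $N'\ge16$, so it does not occur in $S$ either. ∎

These results do not decide whether the zone of a circle has linear complexity, and they do not treat general convex curves.
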